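# A short proof of the phase-field approximation theorem for connected sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonnivard, Lemenant and Santambrogio approximated length minimization among compact connected planar sets by an Ambrosio–Tortorelli energy with a geodesic-distance penalty. We give a short, self-contained proof of their Γ-convergence theorem and of their theorem on the Steiner problem. The sharp lower bound follows from one slicing inequality and the definition of Hausdorff measure. The proof uses no rectifiability, tangent lines, density theorem, coarea formula or Gołąb theorem. It also removes the assumption that the domain is star-shaped.

## 1. Statements and background

### Notation

Let $\Omega\subset\mathbb R^2$ be bounded and open. A *continuum* is a nonempty compact connected set, and a *curve* is the image of a Lipschitz path. We write $N_r(A)=\{x:\operatorname{dist}(x,A)<r\}$. Recall that $\mathcal H^1=\lim_{\delta\to0}\mathcal H^1_\delta$, where $\mathcal H^1_\delta(A)$ is the infimum of $\sum_i\operatorname{diam}A_i$ over countable covers of $A$ by sets of diameter at most $\delta$.

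The admissible phase fields are
$$\mathcal A=\{\varphi\in H^1(\Omega)\cap C(\overline\Omega):\ 0\le\varphi\le1,\ \varphi=1\text{ on }\partial\Omega\}.$$
Extended by $1$, they are continuous functions in $H^1_{\rm loc}(\mathbb R^2)$. Put
$$w_\varepsilon(\varphi)=\varepsilon|\nabla\varphi|^2+\frac{(1-\varphi)^2}{4\varepsilon},\qquad M_\varepsilon(\varphi)=\int_\Omega w_\varepsilon(\varphi)\,dx .$$

The *cost* of a curve $\gamma$ is $\int_\gamma\varphi\,d\mathcal H^1$. Let $d^X_\varphi(a,b)$ be the infimum of the costs of curves from $a$ to $b$ contained in $X$, and let $d_\varphi=d_\varphi^{\mathbb R^2}$. For convex $X$, this is a pseudometric on $X$ with $d^X_\varphi(a,b)\le|a-b|$. Throughout, $c_\varepsilon>0$ and $c_\varepsilon\to0$ as $\varepsilon\to0$.

### The two approximation theorems

Fix $f\in L^1(\Omega)$. Let $V$ be $L^q(\Omega;\mathbb R^2)$ with $1\le q<\infty$, or the space of finite vector measures on $\overline\Omega$, in which case we set $q=1$. Extend $v\in V$ and $f$ by zero, and take $\operatorname{div}v$ in $\mathcal D'(\mathbb R^2)$; this encodes the Neumann condition. When $\operatorname{div}v$ is a finite measure, put
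$$\sigma_v=\operatorname{div}v+f,\qquad G(v)=\tfrac1q\|v\|_V^q+|\operatorname{div}v|(\overline\Omega).$$
For such $v$, for $\varphi\in\mathcal A$ and for $y\in\overline\Omega$, define
$$
\begin{aligned}
F_\varepsilon(v,\varphi,y)&=G(v)+M_\varepsilon(\varphi)+\frac1{c_\varepsilon}\int d_\varphi(x,y)\,d|\sigma_v|(x),\\
F_0(v,1,y)&=G(v)+\operatorname{St}\big(\{y\}\cup\operatorname{spt}\sigma_v\big),
\end{aligned}
$$
where
$$\operatorname{St}(A)=\inf\{\mathcal H^1(K):K\text{ a continuum},\ A\subset K\subset\overline\Omega\}.$$
Both functionals equal $+\infty$ elsewhere on $V\times L^2(\Omega)\times\overline\Omega$.

**Theorem A (Γ-convergence).**

(i) *Let $\varepsilon_n\to0$. Suppose that $v_n\rightharpoonup v$ in $V$ (weak-star for measures), $\varphi_n\rightharpoonup\varphi$ in $L^2(\Omega)$, and $y_n\to y$. Then*
$$F_0(v,\varphi,y)\le\liminf_n F_{\varepsilon_n}(v_n,\varphi_n,y_n).$$

(ii) *Suppose that $\Omega$ is Lipschitz and $\varepsilon/c_\varepsilon\to0$. For every $(v,\varphi,y)$ there are $\varphi_\varepsilon\to\varphi$ in $L^2(\Omega)$ such that*
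$$\limsup_{\varepsilon\to0}F_\varepsilon(v,\varphi_\varepsilon,y)\le F_0(v,\varphi,y).$$

*Under the hypotheses of* (ii), *$F_\varepsilon$ therefore Γ-converges to $F_0$ for both strong and weak sequential convergence.*

**Theorem B (Steiner problem).** *Let $\mu$ be a probability measure with compact support $D$, whose convex hull lies in $\Omega$. Fix $x_0\in D$ and set*
$$S_\varepsilon(\varphi)=M_\varepsilon(\varphi)+\frac1{c_\varepsilon}\int d_\varphi(x,x_0)\,d\mu(x),\qquad\varphi\in\mathcal A .$$
*Suppose that $\varepsilon_n\to0$, that $S_{\varepsilon_n}(\varphi_n)-\inf S_{\varepsilon_n}\to0$, and that $d_{\varphi_n}(\cdot,x_0)\to d$ uniformly on $\overline\Omega$. Then $K=\{d=0\}$ has least length among all continua in $\mathbb R^2$ containing $D$, and $S_{\varepsilon_n}(\varphi_n)\to\mathcal H^1(K)$.*

The uniform convergence in Theorem B always holds along a subsequence, by Arzelà–Ascoli.

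### Previous work

These theorems are due to Bonnivard, Lemenant and Santambrogio [7, Theorems 5.7–5.9 and 4.2], and were announced in [11]. All references to [7] are to its arXiv version. There, Theorem A has $c_\varepsilon=\sqrt\varepsilon$, and part (ii) also requires $\Omega$ to be star-shaped. A separate duality argument [7, §5.1], which plays no role in the convergence theorems, relates $F_0$ to the average-distance and compliance problems.

One correction to the statement in [7] is necessary. The limit functional printed there equals our $F_0$ when $y\in\operatorname{spt}\sigma_v$, but is declared infinite otherwise. This cannot be the Γ-limit: in a connected Lipschitz domain, adding a point to a set keeps $\operatorname{St}$ finite, so part (ii) gives a finite upper limit at such $y$ too. The argument in [7] gives the lower bound with our $F_0$. After minimizing in $y$, the two formulas agree whenever $\sigma_v\ne0$, which is automatic if $\int f\neq0$.

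The main difficulty is the lower bound [7, Lemma 3.1], which is proved there in two stages.

1. The limit set is shown to have finite length. This uses an averaged directional Minkowski content, covering and topological lemmas, three nested Hausdorff limits, and two applications of Gołąb's theorem.
2. The sharp constant is obtained from rectifiability, a blow-up at tangent points, and a density theorem.

The upper bound in [7] uses the theorem identifying Minkowski content with Hausdorff measure.

I know of no other proof of these theorems. The finer analysis of minimizers in [6] invokes the result of [7], and [3, 4, 8] treat modified or different functionals. Level-set arguments based on the coarea formula have been developed for two related problems: the connected perimeter [10], and Plateau's problem in a cylinder [5].

### What is new

We replace both stages of the lower bound, and their preparatory lemmas, by a direct proof of the following statement.

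**Theorem C (length bound).** *Let $\varepsilon_n\to0$ and $\varphi_n\in\mathcal A$. Let $K\subset\mathbb R^2$ be any set such that $d_{\varphi_n}(a,b)\to0$ for all $a,b\in K$. Then*
$$\mathcal H^1(K)\le\liminf_n M_{\varepsilon_n}(\varphi_n).$$

The new step is to localize the distance. In a small square, identify two points if they can be joined *inside the square* at vanishing cost. The resulting classes are disjoint, and each carries limit energy at least equal to its diameter. They therefore provide the cover required by the definition of $\mathcal H^1$, with the sharp constant.

The other ingredients have precedents. Lemma 1 is a quantitative form of the slicing in [7], and rests on the Modica–Mortola inequality [12]. Alberti and Ottolini [1] measure length by the diameters of disjoint continua in their proof of Gołąb's theorem. In the upper bound, the profile is that of Ambrosio and Tortorelli [2]. Lemma 3 is a form of the classical comparison between length and Steiner trees (see [13]), and the tube inequality (5) is known (see [9, §4.4]). Everything we need of these is proved below, using only basic facts about measures and Sobolev functions.

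## 2. The lower bound

**Lemma 1.** *If $\varphi\in\mathcal A$, $\gamma$ is a curve from $a$ to $b$, and $\varepsilon,r>0$, then*
$$|a-b|\le2\int_\gamma\varphi\,d\mathcal H^1+\Big(1+\frac{2\varepsilon}r\Big)\int_{N_r(\gamma)}w_\varepsilon(\varphi)\,dx .$$

*Proof.* Choose coordinates with $a=(0,0)$ and $b=(l,0)$, where $l=|a-b|$. For $0<s<l$, the line $\{x_1=s\}$ meets $\gamma$. Let $g(s)$ be the minimum of $\varphi$ on the intersection. Since $\gamma$ is compact, $g$ is lower semicontinuous. The set $\{g>\lambda\}$ lies in the projection of $\gamma\cap\{\varphi>\lambda\}$ onto the first axis, and projections do not increase $\mathcal H^1$. Integrating over $\lambda>0$ gives
$$\int_0^l g(s)\,ds\le\int_\gamma\varphi\,d\mathcal H^1.\tag{1}$$

Put $u=1-\varphi$ and $w=w_\varepsilon(\varphi)$, so that $u|\nabla u|\le w$ and $u^2\le4\varepsilon w$. For almost every $s$, the function $u$ is absolutely continuous on $\{x_1=s\}$. Fix such an $s$, and let $z\in\gamma$ be a point of this line with $\varphi(z)=g(s)$. The function
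$$h\mapsto\tfrac12\big(1-|h|/r\big)\,u(z+he_2)^2,\qquad |h|\le r,$$
vanishes at $\pm r$ and equals $\frac12(1-g(s))^2$ at $0$. Its total variation is thus at least $(1-g(s))^2\ge1-2g(s)$. Its derivative is at most $u|\nabla u|+u^2/(2r)\le(1+2\varepsilon/r)w$ in absolute value. Hence
$$1-2g(s)\le\Big(1+\frac{2\varepsilon}r\Big)\int_{N_r(\gamma)\cap\{x_1=s\}}w\,dx_2 .$$
Integrate over $s\in(0,l)$ and use (1). ∎

**Proof of Theorem C.** We may assume that $\operatorname{diam}K>0$ and that the lower limit $L$ of the energies is finite. Pass to a subsequence along which the measures $w_{\varepsilon_n}(\varphi_n)\,dx$ converge weak-star to a measure $m$, supported in $\overline\Omega$ and of mass $L$. Fix $\delta$ with $0<2\delta<\operatorname{diam}K$.

Let $Q$ be a closed square of diameter at most $2\delta$. By Arzelà–Ascoli, along a further subsequence $d^Q_{\varphi_n}$ converges uniformly on $Q\times Q$ to a continuous pseudometric $\rho$. This extraction does not change $m$. The relation $\rho(a,b)=0$ partitions $Q$ into compact classes.

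*Step 1. Every class $C$ satisfies*
$$\operatorname{diam}C\le m(C).\tag{2}$$

Let $a,b\in C$. Choose curves $\gamma_n\subset Q$ from $a$ to $b$ whose $\varphi_n$-costs tend to $0$. On $\gamma_n$, the function $d^Q_{\varphi_n}(a,\cdot)$ is at most the cost of $\gamma_n$. Hence $\max_{\gamma_n}\rho(a,\cdot)\to0$.

For $r>0$, the continuous function $\rho(a,\cdot)$ is positive on the compact set $Q\setminus N_r(C)$. It follows that $\gamma_n\subset N_r(C)$ for large $n$. Lemma 1 now gives
$$|a-b|\le\limsup_n\int_{N_{2r}(C)}w_{\varepsilon_n}(\varphi_n)\,dx\le m\big(\overline{N_{2r}(C)}\big).$$
Letting $r\to0$ proves (2).

*Step 2. We have*
$$\mathcal H^1_{2\delta}(K\cap\operatorname{int}Q)\le m(Q).\tag{3}$$

Let $a\in K\cap\operatorname{int}Q$. Since $\operatorname{diam}K>\operatorname{diam}Q$, there is a point $b\in K\setminus Q$. Take curves from $a$ to $b$ whose costs tend to $0$, and stop them when they first meet $\partial Q$. This shows that $\min_{\partial Q}\rho(a,\cdot)=0$. So the class of $a$ meets $\partial Q$, and has positive diameter.

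Thus the classes of positive diameter cover $K\cap\operatorname{int}Q$. They are disjoint and, by (2), have positive $m$-measure, so there are at most countably many. By (2) again, their diameters sum to at most $m(Q)$. This proves (3).

*Step 3. Summation.* Tile the plane by a grid of closed squares $Q_j$ of side $\delta$, with $m$-null grid lines. This is possible because only countably many horizontal or vertical lines have positive measure. For $1<\lambda<\sqrt2$, let $Q_j^\lambda$ be the concentric square of side $\lambda\delta$. The interiors of these squares cover the plane, so (3) gives
$$\mathcal H^1_{2\delta}(K)\le\sum_j m(Q_j^\lambda).$$
Only a fixed finite set of indices contributes. As $\lambda\downarrow1$, the sum tends to $\sum_j m(Q_j)=L$. Finally, let $\delta\to0$. ∎

The following corollary contains [7, Lemma 3.1].

**Corollary 2.** *Let $\varepsilon_n\to0$, $\varphi_n\in\mathcal A$, and $y_n\to y$ in $\overline\Omega$. Suppose that $d_n=d_{\varphi_n}(\cdot,y_n)$ converges uniformly on $\overline\Omega$ to $d$. Then $K=\{x\in\overline\Omega:d(x)=0\}$ is a continuum containing $y$, and*
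$$\mathcal H^1(K)\le\liminf_n M_{\varepsilon_n}(\varphi_n).$$
*If finite positive measures $\mu_n$ on $\overline\Omega$ converge weak-star to $\mu$ and $\int d_n\,d\mu_n\to0$, then $\operatorname{spt}\mu\subset K$.*

*Proof.* The set $K$ is compact, and contains $y$ because $d_n(y)\le|y-y_n|$. For $a,b\in K$ we have $d_{\varphi_n}(a,b)\le d_n(a)+d_n(b)\to0$, so Theorem C gives the length bound. The last assertion follows from $\int d\,d\mu=\lim_n\int d_n\,d\mu_n=0$.

For connectedness, pass to a subsequence along which the $1$-Lipschitz functions $d_n$ converge uniformly on $X=\overline{N_1(\Omega)}$. Since $\varphi_n=1$ outside $\Omega$, we have $d_n\ge\operatorname{dist}(\cdot,\overline\Omega)$. Hence the limit on $X$ still has zero set $K$, and curves from $y_n$ of cost less than $1$ stay in $X$.

Given $a\in K$, join $y_n$ to $a$ by curves whose costs tend to $0$. As in Step 1, for each $r>0$ these curves eventually lie in $N_r(K)$. So do the segments $[y,y_n]$. Thus every $a\in K$ can be joined to $y$ in every $N_r(K)$. This would fail for small $r$ if $K$ were a union of two disjoint nonempty compact sets. ∎

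## 3. The upper bound

A *tree on $K$* means a finite abstract tree whose vertices are points of $K$. Its edges are drawn as segments, which may cross or leave $K$. Its length is the sum of the lengths of its edges.

**Lemma 3.** *Let $K$ be a continuum of finite length, $z_0,\dots,z_k\in K$, and $\delta>0$. There is a tree on $K$ with all the $z_j$ among its vertices, with edges of length at most $\delta$, and with total length at most $\mathcal H^1(K)+(k+1)\delta$.*

*Proof.* By slightly enlarging the sets of an almost optimal cover, we can cover $K$ by relatively open sets $U_i$ with $\operatorname{diam}U_i\le\delta$ and $\sum_i\operatorname{diam}U_i\le\mathcal H^1(K)+\delta$. Call a pair of points in a common $U_i$ a *step*. The points reachable from $z_0$ in finitely many steps form an open and closed subset of $K$, and hence all of $K$.

Start with the single vertex $z_0$. For $j=1,\dots,k$, attach a chain with the fewest steps from the current vertex set $P$ to $z_j$. Charge each step to a set $U_i$ containing both its ends.

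By minimality, different steps of this chain are charged to different sets, and only the set charged for the first step can meet $P$. Otherwise there would be a shortcut. On the other hand, every set charged at an earlier stage meets $P$. So, apart from the at most $k$ first steps, all steps are charged to distinct sets. The total length is at most $\sum_i\operatorname{diam}U_i+k\delta$. ∎

**Lemma 4.** *Let $K$ be a continuum of finite length, let $\varepsilon,t>0$, and suppose that $N_t(K)\subset\Omega$. There is $\varphi\in\mathcal A$ such that $d_\varphi=0$ on $K\times K$ and*
$$M_\varepsilon(\varphi)\le\frac{\mathcal H^1(K)+\pi\varepsilon}{(1-e^{-t/(2\varepsilon)})^2}.\tag{4}$$

*Proof.* We first prove the area bound
$$|N_r(K)|\le2r\,\mathcal H^1(K)+\pi r^2\qquad(r>0).\tag{5}$$
Slicing parallel to $b-a$ shows that $|B(b,r)\setminus B(a,r)|\le2r|a-b|$. Adding the vertices of a tree one edge at a time, we see that the discs of radius $r$ about them cover an area of at most $\pi r^2$ plus $2r$ times the length of the tree. Lemma 3, with $\delta\to0$, therefore bounds $\big|\bigcup_{j\le k}B(z_j,r)\big|$ by the right side of (5). Take $(z_j)$ dense in $K$ and let $k\to\infty$ to obtain (5).

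Now put $\tau=\operatorname{dist}(\cdot,K)$, $\eta=e^{-t/(2\varepsilon)}$, and
$$\varphi=1-\frac{(e^{-\tau/(2\varepsilon)}-\eta)_+}{1-\eta}.$$
This Lipschitz function takes values in $[0,1]$, vanishes on $K$, and equals $1$ outside $N_t(K)$. Hence $\varphi\in\mathcal A$. Since $|\nabla\tau|\le1$,
$$w_\varepsilon(\varphi)\le\frac{e^{-\tau/\varepsilon}}{2\varepsilon(1-\eta)^2}.$$
By Fubini's theorem and (5),
$$\int_{\mathbb R^2}e^{-\tau/\varepsilon}\,dx=\int_0^\infty e^{-s}\,|N_{\varepsilon s}(K)|\,ds\le2\varepsilon\,\mathcal H^1(K)+2\pi\varepsilon^2 .$$
This proves (4).

Finally, Lemma 3 joins any two points of $K$ by a polygonal curve of length at most $\mathcal H^1(K)+2\delta$ that stays within distance $\delta$ of $K$. Its cost is at most $\delta\operatorname{Lip}(\varphi)\,(\mathcal H^1(K)+2\delta)$, which tends to $0$ with $\delta$. ∎

To handle continua that touch $\partial\Omega$, we use a standard inward vector field.

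**Lemma 5.** *If $\Omega$ is Lipschitz, there are a bounded Lipschitz field $\xi$ and $t_0>0$ such that $B(x+t\xi(x),t)\subset\Omega$ for all $x\in\overline\Omega$ and $0<t\le t_0$.*

*Proof.* Cover $\overline\Omega$ by finitely many discs $B(z_i,r_i)$, with vectors $\xi_i$ and a number $s_0>0$, such that
$$x+s(\xi_i+h)\in\Omega\quad\text{for }x\in\overline\Omega\cap B(z_i,2r_i),\ |h|<1,\ 0<s\le s_0.\tag{6}$$
Near an interior point, $\xi_i=0$ works. Near a boundary point, in coordinates where $\Omega$ is locally the region above a $\Lambda$-Lipschitz graph, $\xi_i=(0,\Lambda+1)$ works.

Let $(\theta_i)$ be a smooth partition of unity on $\overline\Omega$ subordinate to these discs, and put $\xi=\sum_i\theta_i\xi_i$. The point $x+t\xi(x)+th$ is reached from $x$ by the successive displacements $t\theta_i(x)(\xi_i+h)$, over the indices with $\theta_i(x)>0$. For small $t$, uniformly in $x$ and $|h|<1$, all intermediate points are within $\min_i r_i$ of $x$. So (6) applies to each displacement. ∎

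## 4. Proofs of the approximation theorems

**Proof of Theorem A(i).** We may assume that $F_{\varepsilon_n}(v_n,\varphi_n,y_n)$ is bounded and convergent. Then
$$\|1-\varphi_n\|_{L^2}^2\le4\varepsilon_nM_{\varepsilon_n}(\varphi_n)\to0,$$
so $\varphi=1$. The measures $\operatorname{div}v_n$ are bounded and converge to $\operatorname{div}v$ as distributions. Hence $\operatorname{div}v$ is a finite measure, $\sigma_{v_n}\to\sigma_v$ weak-star, and $G(v)\le\liminf_n G(v_n)$.

Along a subsequence, $d_n=d_{\varphi_n}(\cdot,y_n)$ converges uniformly on $\overline\Omega$, and $|\sigma_{v_n}|$ converges weak-star to a measure $\mu\ge|\sigma_v|$. Moreover $\int d_n\,d|\sigma_{v_n}|=O(c_{\varepsilon_n})\to0$. The continuum $K$ of Corollary 2 therefore contains $y$ and $\operatorname{spt}\sigma_v$, and
$$\operatorname{St}\big(\{y\}\cup\operatorname{spt}\sigma_v\big)\le\mathcal H^1(K)\le\liminf_n M_{\varepsilon_n}(\varphi_n).$$
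Adding the inequality for $G$ proves (i). ∎

**Proof of Theorem A(ii).** We may assume that $F_0(v,\varphi,y)<\infty$. Then $\varphi=1$, and $L=\operatorname{St}(\{y\}\cup\operatorname{spt}\sigma_v)$ is finite. Choose continua $K_\varepsilon\subset\overline\Omega$ containing $y$ and $\operatorname{spt}\sigma_v$, with $\mathcal H^1(K_\varepsilon)\le L+\varepsilon$. Put $t=\sqrt{\varepsilon c_\varepsilon}$, so that
$$t\to0,\qquad t/\varepsilon\to\infty,\qquad t/c_\varepsilon\to0 .$$
For small $\varepsilon$, Lemma 5 shows that the continuum $K'_\varepsilon=(\mathrm{id}+t\xi)(K_\varepsilon)$ satisfies $N_t(K'_\varepsilon)\subset\Omega$. Its length is at most $(1+t\operatorname{Lip}\xi)(L+\varepsilon)$.

Let $\varphi_\varepsilon$ be given by Lemma 4 for $K'_\varepsilon$. By (4), $\limsup M_\varepsilon(\varphi_\varepsilon)\le L$, and in particular $\varphi_\varepsilon\to1$ in $L^2(\Omega)$. Every point of $K_\varepsilon$ is within $t\|\xi\|_\infty$ of $K'_\varepsilon$, and $d_{\varphi_\varepsilon}$ vanishes on $K'_\varepsilon\times K'_\varepsilon$. Therefore
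$$\frac1{c_\varepsilon}\int d_{\varphi_\varepsilon}(x,y)\,d|\sigma_v|(x)\le\frac{2t\|\xi\|_\infty}{c_\varepsilon}\,|\sigma_v|(\overline\Omega)\to0 .$$
Thus $\limsup F_\varepsilon(v,\varphi_\varepsilon,y)\le G(v)+L$. ∎

**Proof of Theorem B.** Let $L\in[0,\infty]$ be the infimum of the lengths of continua containing $D$, and let $H$ be the convex hull of $D$. The nearest-point projection onto $H$ is $1$-Lipschitz and fixes $D$, so the infimum can be taken over continua in $H$.

Fix $t>0$ with $N_t(H)\subset\Omega$. For any continuum $K'\subset H$ of finite length containing $x_0$, Lemma 4 gives
$$\inf S_\varepsilon\le\frac{\mathcal H^1(K')+\pi\varepsilon}{(1-e^{-t/(2\varepsilon)})^2}+\frac1{c_\varepsilon}\max_{x\in D}\operatorname{dist}(x,K').\tag{7}$$
Taking $K'\supset D$ shows that $\limsup_n S_{\varepsilon_n}(\varphi_n)\le L$.

We also have $c_{\varepsilon_n}S_{\varepsilon_n}(\varphi_n)\to0$. This is immediate if $L<\infty$. In general it follows from (7), with $K'$ the union of the segments from $x_0$ to an arbitrarily fine finite net of $D$.

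Hence $\int d_{\varphi_n}(x,x_0)\,d\mu\to0$. By Corollary 2, $K$ is a continuum containing $D$, and
$$L\le\mathcal H^1(K)\le\liminf_n S_{\varepsilon_n}(\varphi_n)\le\limsup_n S_{\varepsilon_n}(\varphi_n)\le L .\qquad∎$$

## 5. Two remarks

**Other conventions.** The paper [7] does not specify where curves lie, but uses that $d_\varphi$ is $1$-Lipschitz, as it is with our definition. Our proofs also apply to $d_\varphi^{\overline\Omega}$, provided the limit $d$ in Corollary 2 and Theorem B is continuous, as it is in [7]. The lower bounds persist because $d_\varphi^{\overline\Omega}\ge d_\varphi$, and the connectedness argument runs with $X=\overline\Omega$. The upper bounds use only curves in $\overline\Omega$: the polygons of Lemma 4 with $\delta<t$, the segments $[x,x+t\xi(x)]$, and segments in $H$. Likewise, the proof of Theorem A is unchanged if $\operatorname{div}v$ is taken in $\mathcal D'(\Omega)$ and regarded as a measure on $\Omega$.

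**Gołąb's theorem follows.** Suppose that planar continua $K_n$ of finite length converge to $K$ in the Hausdorff distance. Let $\Omega$ be a large disc, and apply Lemma 4 to $K_n$ with $t=1$ and $\varepsilon=1/n$. The resulting functions satisfy
$$d_{\varphi_n}(a,b)\le\operatorname{dist}(a,K_n)+\operatorname{dist}(b,K_n)\to0\qquad(a,b\in K).$$
Theorem C and (4) give $\mathcal H^1(K)\le\liminf_n\mathcal H^1(K_n)$. So the planar Gołąb theorem, which is an input to the original proof, is a consequence of this one.

## References

1. G. Alberti, M. Ottolini, *On the structure of continua with finite length and Gołąb's semicontinuity theorem*, Nonlinear Anal. 153 (2017), 35–55.
2. L. Ambrosio, V. M. Tortorelli, *On the approximation of free discontinuity problems*, Boll. Un. Mat. Ital. B 6 (1992), 105–123.
3. M. Bonafini, G. Orlandi, É. Oudet, *Variational approximation of functionals defined on 1-dimensional connected sets: the planar case*, SIAM J. Math. Anal. 50 (2018), 6307–6332.
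4. M. Bonnivard, E. Bretin, A. Lemenant, *Numerical approximation of the Steiner problem in dimension 2 and 3*, Math. Comp. 89 (2020).
5. M. Bonnivard, E. Bretin, A. Lemenant, E. Machefert, *Phase field approximation for Plateau's problem: a curve geodesic distance penalty approach*, arXiv:2506.22273.
6. M. Bonnivard, A. Lemenant, V. Millot, *On a phase field approximation of the planar Steiner problem: existence, regularity, and asymptotic of minimizers*, Interfaces Free Bound. 20 (2018), 69–106.
7. M. Bonnivard, A. Lemenant, F. Santambrogio, *Approximation of length minimization problems among compact connected sets*, SIAM J. Math. Anal. 47 (2015), 1489–1529; arXiv:1403.3004.
8. A. Chambolle, L. Ferrari, B. Merlet, *A phase-field approximation of the Steiner problem in dimension two*, Adv. Calc. Var. 12 (2019), 157–179.
9. D. Cherkashin, Y. Teplitskaya, *An overview of maximal distance minimizers problem*, arXiv:2212.05607.
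10. P. Dondl, M. Novaga, B. Wirth, S. Wojtowytsch, *Approximation of the relaxed perimeter functional under a connectedness constraint by phase-fields*, arXiv:1810.05787.
11. A. Lemenant, F. Santambrogio, *A Modica–Mortola approximation for the Steiner problem*, arXiv:1311.3079.
12. L. Modica, S. Mortola, *Un esempio di Γ-convergenza*, Boll. Un. Mat. Ital. B 14 (1977), 285–299.
13. K. J. Swanepoel, *Outer linear measure of connected sets via Steiner trees*, arXiv:1908.02230.
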